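\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introlem}[introthm]{Lemma}

\begin{document}

\title{Fiber bundles without a lattice deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

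\begin{abstract}
Let $N$ be a closed negatively curved manifold of dimension $d$. An Anosov representation of $\pi_1(N)$ and a balanced ideal determine a cocompact domain of discontinuity $\Omega$ in a flag variety $X$, with closed quotient $M$. Alessandrini, Maloni, Tholozan and Wienhard proved that $M$ is a smooth fiber bundle over $N$ when $N$ is locally symmetric and the representation is a deformation of a lattice representation.

We remove both hypotheses in a stable range. Let $X$ be a complex flag variety or a generalized Grassmannian of dimension at least $4d+4$, and let the thickening have codimension at least $2d+2$. Then $M$ is a smooth fiber bundle over $N$ for every Anosov representation such that $\pi_1(\Omega)\to\pi_1(X)$ is an isomorphism. This applies to Gromov--Thurston manifolds, and to every projective Anosov representation after adding enough trivial summands.
\end{abstract}

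\maketitle
\tableofcontents

\section{Introduction}

A convex-cocompact Kleinian group acts properly discontinuously and cocompactly on the complement of its limit set. Anosov representations \cite{La,GW} give a much larger supply of such Kleinian $(G,X)$-manifolds. Let $\rho\colon\Gamma\to G$ be $P$-Anosov, with limit set $\Lambda\subset G/P$. A balanced ideal attaches to each flag $a\in G/P$ a union of Schubert varieties $K_a$ in a flag variety $X=G/Q$, called its \emph{thickening}. By Guichard--Wienhard \cite{GW} and Kapovich--Leeb--Porti \cite{KLP}, $\Gamma$ acts properly discontinuously and cocompactly on
\[\Omega=X\setminus\bigcup_{a\in\Lambda}K_a .\]
The construction gives little information on the topology of $M=\Gamma\backslash\Omega$.

Alessandrini, Maloni, Tholozan and Wienhard \cite[Theorem A]{AMTW} found a general structure theorem. Let $\Gamma$ be a torsion-free uniform lattice in a rank one group $H$, and suppose that $\rho$ can be deformed, through Anosov representations, to the restriction of a representation of $H$. Then $M$ is a smooth fiber bundle over the locally symmetric space of $\Gamma$. Their proof deforms $\rho$ and then uses the action of $H$ on $\Omega$. They point out that some hypothesis is needed: there are Kleinian surface groups whose limit set is a wild knot \cite{GLT}, and their quotients do not fiber over the surface.

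Those examples are detected by $\pi_1(\Omega)$. We show that, in a stable range, a condition on $\pi_1(\Omega)$ can replace both the lattice and the deformation.

\subsection*{Part 1: Representations of negatively curved manifolds}

Throughout, $N$ is a closed connected negatively curved manifold of dimension $d\ge2$, and $\Gamma=\pi_1(N)$. We allow $X$ to be any connected finite $G$-equivariant cover of $G/Q$. We write $n$ for the real dimension of $X$ and $c$ for the real codimension of $K_a$. We call $\Omega$ \emph{tame} if it is connected and $\pi_1(\Omega)\to\pi_1(X)$ is an isomorphism. We call a group \emph{admissible} if it is trivial, of order two, or infinite cyclic.

\begin{introthm}[see Theorem \ref{thm:main}]\label{thmA}
Let $\rho\colon\Gamma\to G$ be any Anosov representation, and let $\Omega\subset X$ be the domain given by a balanced ideal. Assume that $\Omega$ is tame, that $\pi_1(X)$ is admissible, and that
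\[c\ge 2d+2,\qquad n\ge 4d+4 .\]
Then $\Omega$ admits a smooth $\Gamma$-equivariant fibration onto $\widetilde N$ with closed fiber. In particular, $M$ is a smooth fiber bundle over $N$.
\end{introthm}

The group $\pi_1(X)$ is admissible for every complex flag variety, and whenever $X=G/Q$ with $Q$ maximal \cite{Wi}. The domain is tame as soon as the Hausdorff dimension of $\Lambda$ is less than $c-2$ (Lemma \ref{lem:hausdorff}). So, in the above range, the lattice representations of \cite{AMTW} and their deformations satisfy the tameness hypothesis.

For a concrete family, let $\rho\colon\Gamma\to\SL(m,\C)$ be projective Anosov. Its limit set consists of pairs $(\ell,V)$ formed by a line inside a hyperplane. Let $X$ be the variety of full flags of $\C^m$, with the Guichard--Wienhard thickening
\[K_{(\ell,V)}=\{F_\bullet \mid \ell\subset F_j\subset V\text{ for some }j\}.\]

\begin{introcor}\label{corB}
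If $m\ge d+2$ and $\Omega$ is simply connected, then $M$ is a smooth fiber bundle over $N$. Both conditions hold for every projective Anosov deformation in $\SL(m,\C)$ of the sum of a trivial representation and one of the following.
\begin{enumerate}
\item \textbf{Arbitrary representations.} Any projective Anosov representation into $\SL(m_0,\C)$, provided $m>2m_0$.
\item \textbf{Convex divisible representations.} A representation into $\SL(d+1,\R)$ dividing a strictly convex domain \cite{Be}, provided $m\ge d+2$.
\item \textbf{$\mathbb H^{d,q}$-convex cocompact representations.} Such a representation into $\mathrm{SO}(d,q+1)$ \cite{DGK,BK}, provided $q\ge1$ and $m\ge d+q+1$.
\end{enumerate}
\end{introcor}

Every Anosov representation becomes projective Anosov after composition with a suitable linear representation \cite{GW}. Thus (1) says that every Anosov representation of $\Gamma$ has a fibered quotient after stabilization. Cases (2) and (3) include Gromov--Thurston manifolds \cite{GT,Ka,MST}, whose fundamental groups are not rank one lattices.

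The proof first uses controlled topology to make $M$ a block bundle over $N$. The obstructions to a smooth bundle structure then lie in concordance spaces. Small neighborhoods of the thickenings form a smooth bundle over $T^1N$, and we show that this removes the obstructions after pulling back to $T^1N$. When $\chi(N)=0$, this is enough.

\subsection*{Part 2: Functions without critical points}

When $\chi(N)\ne0$, one obstruction remains, on the top cell of $N$. We remove it with the flows on $X$ that run from $K_b$ to $K_a$, for pairs of opposite points $a,b$ of the limit sphere. These flows give functions without critical points which are odd in the direction, but not linear in it. The next lemma says that oddness suffices.

\begin{introlem}[see Section \ref{sec:linear}]\label{lemC}
Let $Z$ be a manifold of dimension at least $4d+4$, and let $\Pi\colon Z\to\R^d$ be a proper smooth map which is a submersion outside a compact set. Suppose there is a continuous family $(h_v)_{v\in S^{d-1}}$ of smooth functions on $Z$ without critical points, such that $h_{-v}=-h_v$ and $h_v=\langle\Pi,v\rangle$ outside a fixed compact set. Then $\Pi$ agrees outside a compact set with a submersion $Z\to\R^d$.
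\end{introlem}

\subsection{Related works and perspectives}

The closest result is \cite[Theorem A]{AMTW}. Hart \cite{Ha} determines some of the resulting fibers using circle actions. Beyond lattice deformations, fibrations of particular domains have been built from equivariant submanifolds, by Collier--Tholozan--Toulisse \cite{CTT}, Seppi--Smith--Toulisse \cite{SST} and Davalo \cite{Da}. Brum--Carvajales--Potrie \cite{BCP} describe the circle bundles associated with Anosov surface groups in $\SL(3,\R)$.

Our topological inputs are the theorems of Farrell--L\"uck--Steimle, Quinn, Igusa and Morlet stated in Section \ref{sec:tools}. The use of all exponential maps of $\widetilde N$ at once comes from Farrell--Hsiang \cite{FH}. Proposition \ref{prop:destab} is in the spirit of the stable fibering results of \cite{BLR,DWW}. Lemma \ref{lemC} was suggested by the role of real projective spaces in the work of Weiss--Williams \cite{WW}.

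One would like to know that every tame quotient fibers, with no condition on $c$, $n$ or $\pi_1(X)$. We do not prove this, and we do not claim that our bounds are optimal. We also do not know whether tameness is automatic in our range. Finally, \cite{AMTW} needs no dimension bounds and computes the structure group, so Theorem \ref{thmA} does not replace it in those respects.

\subsection*{Outline of the paper}

Section \ref{sec:anosov} contains what we need about Anosov representations, and Section \ref{sec:tools} what we need about block bundles. Section \ref{sec:quotient} proves Theorem \ref{thmA} and Corollary \ref{corB}. Section \ref{sec:linear}, which is independent of the dynamics, proves Lemma \ref{lemC}.

\part{Fibering the quotient}

\section{Anosov representations}\label{sec:anosov}

\subsection{Domains of discontinuity}

Let $G$ be a connected semisimple Lie group with finite center, and $P$ a parabolic subgroup conjugate to its opposite. Say that a sequence $(g_j)$ in $G$ \emph{contracts from $b$ to $a$} if it converges to $a\in G/P$ locally uniformly on the set of flags transverse to $b$. A representation $\rho\colon\Gamma\to G$ is \emph{$P$-Anosov} if there is a continuous equivariant map $\xi\colon\partial\widetilde N\to G/P$ with the following two properties. It sends distinct points to transverse flags, and $\rho(\gamma_j)$ contracts from $\xi(y)$ to $\xi(x)$ whenever $\gamma_j\to x$ and $\gamma_j^{-1}\to y$. We put $\Lambda=\xi(\partial\widetilde N)$.

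Fix a balanced ideal, and let $K_a\subset X$ be the preimage of the thickening of $a$ in $G/Q$. It is a finite complex of dimension $n-c$, and $gK_a=K_{ga}$. We write $K$ for any one of these sets. Besides properness and cocompactness, we use two facts from \cite{KLP}.
\begin{itemize}
\item[(K1)] If $a$ and $b$ are transverse, then $K_a\cap K_b=\emptyset$.
\item[(K2)] If $(g_j)$ contracts from $b$ to $a$, then it eventually maps any compact subset of $X\setminus K_b$ into any neighborhood of $K_a$.
\end{itemize}
By (K1), the set $K_\Lambda=X\setminus\Omega$ is a bundle over the sphere $\partial\widetilde N$ with fiber $K$. Hence it is a compact ANR of dimension $n-c+d-1$.

\begin{Lemma}\label{lem:extend}
Every continuous equivariant map $\tilde f\colon\Omega\to\widetilde N$ extends continuously to $X\to\widetilde N\cup\partial\widetilde N$ by sending $K_{\xi(x)}$ to $x$.
\end{Lemma}

\begin{proof}
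The extension is continuous on $K_\Lambda$. Let $z_j\in\Omega$ converge to $z\in K_{\xi(x)}$, and write $z_j=\rho(\gamma_j)y_j$ with $y_j$ in a compact subset of $\Omega$. After extraction, $\gamma_j$ and $\gamma_j^{-1}$ converge to boundary points $x'$ and $x''$. By (K2) we have $z\in K_{\xi(x')}$, so $x'=x$ by (K1). Thus $\tilde f(z_j)=\gamma_j\tilde f(y_j)\to x$.
\end{proof}

\subsection{Tame domains}

A map is \emph{$j$-connected} if its relative homotopy groups vanish through degree $j$. For an admissible group $\varpi$, we have $\Wh(\varpi\times\Z^k)=0$ for all $k\geq 0$, and the reduced lower $K$-groups of these groups vanish as well.

\begin{Lemma}\label{lem:tame}
Under the hypotheses of Theorem \ref{thmA}, the inclusion $\Omega\to X$ is $(c-d)$-connected and $\Omega$ has the homotopy type of a finite complex. The group $\pi_1(M)$ satisfies the Farrell--Jones conjectures, and $\Wh(\pi_1M)=0$.
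\end{Lemma}

\begin{proof}
By Alexander duality, $H_i(X,\Omega;\Z[\pi_1X])$ is the cohomology of $K_\Lambda$ in degree $n-i$, with twisted coefficients. So it vanishes for $i\le c-d$, and it is always finitely generated over the noetherian ring $\Z[\pi_1X]$. The first two claims follow from the Hurewicz theorem and Wall's finiteness theorem.

The group $\pi_1(M)$ is an extension of $\Gamma$ by $\pi_1(X)$. The Farrell--Jones conjectures hold for hyperbolic groups \cite{BaLR,BL} and pass to such extensions \cite{BFL}. Every virtually cyclic subgroup of $\pi_1(M)$ is trivial, $\Z/2$, $\Z$ or $\Z\times\Z/2$. Their Whitehead groups and reduced lower $K$-groups vanish, so $\Wh(\pi_1M)=0$.
\end{proof}

\begin{Lemma}\label{lem:hausdorff}
If $\dim_H\Lambda<c-2$, then $\Omega$ is tame.
\end{Lemma}

\begin{proof}
The set $K_\Lambda$ is a countable union of Lipschitz images of sets $\Lambda'\times[0,1]^j$, with $\Lambda'\subset\Lambda$ and $j\le n-c$. So $\dim_HK_\Lambda<n-2$. Let $u$ be a smooth map from a compact manifold of dimension at most $2$ to $X$. The set of $g\in G$ such that $gu$ meets $K_\Lambda$ has Hausdorff dimension at most $\dim G-n+2+\dim_HK_\Lambda<\dim G$. Hence paths and discs can be moved off $K_\Lambda$ by arbitrarily small translations.
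\end{proof}

\subsection{Neighborhoods of the thickenings}

Let $S=T^1N$, and let $E=\Gamma\backslash(\widetilde N\times X)$ be the flat $X$-bundle over $N$. A unit vector $v$ at $x\in N$ determines a subset $K_v$ of the fiber $E_x$, namely the thickening of the endpoint of its geodesic ray. The $K_v$ form a bundle $\cK\to S$, and $\cK$ embeds in $E$ as $\Gamma\backslash(\widetilde N\times K_\Lambda)$.

\begin{Lemma}\label{lem:nbhd}
There is a smooth bundle $\cN\to S$ whose fibers are compact codimension zero submanifolds $\cN_v\subset E_x$, contained in arbitrarily small neighborhoods of the $K_v$, with the following properties.
\begin{enumerate}
\item There is a fiber homotopy equivalence $\cK\to\cN$ which moves points arbitrarily little in $E$. The maps $\partial\cN_v\to\cN_v\to E_x$ are $(c-1)$-connected.
\item The sets $\cN_v$ and $\cN_{-v}$ are disjoint. On the closed region between them there are functions $\tau_v=-\tau_{-v}$, smooth in $v$, without critical points, and equal to $\pm1$ on $\partial\cN_{\pm v}$.
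\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a dominant element $H$ of a Cartan subspace, invariant under the opposition involution, whose centralizer is a Levi factor of $P$. Its conjugates give elements $H_{ab}=-H_{ba}$, depending equivariantly on transverse pairs $(a,b)$, such that $\exp(tH_{ab})$ contracts from $b$ to $a$ as $t\to+\infty$.

Approximate the flag at the endpoint of $v$ by a flag $a(v)$ depending smoothly on $v\in S$. Then $a(v)$ and $a(-v)$ are still transverse. Let $\delta^v_t=\delta^{-v}_{-t}$ be the corresponding flow on $E_x$. Choose smooth functions $u_v$ with values in $[0,1]$, equal to $1$ near $K_{a(v)}$ and to $0$ near $K_{a(-v)}$. Outside these two sets, put
\[\sigma_v(z)=\int_{-\infty}^0u_v(\delta^v_tz)\,dt+\int_0^{\infty}\bigl(u_v(\delta^v_tz)-1\bigr)\,dt .\]
By (K2), $\sigma_v$ is smooth and tends to $\pm\infty$ at $K_{a(\pm v)}$. Moreover $\sigma_v(\delta_t^vz)=\sigma_v(z)+t$. For large $t_0$, set
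\[\tau_v=\frac{\sigma_v-\sigma_{-v}}{2t_0},\qquad \cN_v=K_{a(v)}\cup\{\tau_v\ge1\}.\]
This gives (2), and Ehresmann's theorem shows that $\cN$ is a smooth bundle.

The flow deforms $\cN_v$ into arbitrarily small neighborhoods of the ANR $K_{a(v)}$, so the inclusion of $K_{a(v)}$ is a homotopy equivalence. The set $K_{a(v)}$ is a small translate of $K_v$. Finally, $\partial\cN_v\simeq\cN_v\setminus K_{a(v)}$ and $\cN_v\simeq E_x\setminus K_{a(-v)}$. General position gives the connectivity in (1).
\end{proof}

\section{Block bundles and concordances}\label{sec:tools}

Manifolds are smooth unless stated otherwise, and corners are rounded when necessary. The group $\Diff(L)$ is not required to fix $\partial L$. A \emph{smooth bundle} over a simplicial complex is a bundle with structure group $\Diff(L)$.

\subsection{Approximate fibrations}

A map $p\colon A\to B$ to a triangulated manifold is a \emph{block bundle} with fiber $L$ if it is transverse to the simplices, and each block $p^{-1}(\sigma)$ is diffeomorphic to $\sigma\times L$ compatibly with faces. Block bundles also make sense over simplicial complexes. They can be subdivided and pulled back, and they are classified by $B\bDiff(L)$. Isomorphic block bundles over a manifold have diffeomorphic total spaces. See \cite{BLR} for this background.

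A map is a \emph{$\delta$-fibration} if homotopies can be lifted with error less than $\delta$. It is an \emph{approximate fibration} if this holds for all $\delta>0$. A proper map $p$ of ANRs is an approximate fibration if and only if, for every open subset $U$ of the base, the natural map from $p^{-1}(U)$ to the homotopy pullback of $p$ over $U$ is a weak equivalence; see \cite{HTW} and \cite[Theorem 4.33]{KV}.

\begin{Theorem}[Farrell--L\"uck--Steimle \cite{FLS}]\label{thm:FLS}
Let $M$ be a closed manifold of dimension at least $5$, and let $f\colon M\to N$ be a map whose homotopy fiber is a connected finite complex. If $\pi_1(M)$ satisfies the $K$- and $L$-theoretic Farrell--Jones conjectures and $\Wh(\pi_1M)=0$, then $f$ is homotopic to an approximate fibration.
\end{Theorem}

This is the case of their theorem for hyperbolic base groups in which the obstruction group, a quotient of $\Wh(\pi_1M)$, vanishes.

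\begin{Theorem}[Quinn {\cite[\S3.3]{Qu}}]\label{thm:quinn}
Fix a closed Riemannian manifold $B$, a closed submanifold $B'$ (possibly empty), and $m\ge\dim B+7$. Fix a fibration $\mathcal E\to B$ with connected fiber $L$ such that $\Wh(\pi_1L\times\Z^k)=0$ for all $k\ge0$. For every $\epsilon>0$ there is $\delta>0$ with the following property.

Triangulate $(B,B')$ with mesh less than $\delta$. Let $A$ be a compact $m$-manifold and $p\colon A\to B$ a $\delta$-fibration with associated fibration $\mathcal E$. Suppose that $p$ is a block bundle on $\partial A$, and that over $B'$ it is a block bundle whose blocks map by homotopy equivalences to the homotopy fiber. Then $p$ is $\epsilon$-homotopic to a block bundle with the same blocks in $\partial A$ and over $B'$.
\end{Theorem}

We have stated the block approximation theorem in relative and quantitative form. In this form it is obtained by splitting $p$ along the boundaries of small handles of $B$, one index at a time, with the relative controlled end theorem \cite[\S\S1--2]{Qu}. The resulting pieces are trivialized by the $s$-cobordism theorem. For the passage between $\delta$-fibrations and approximate fibrations, see also \cite{Ch}.

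\subsection{Concordances}

For a compact manifold $A$, let $\cC(A)$ be the group of diffeomorphisms of $A\times[0,1]$ fixed near $A\times\{0\}\cup\partial A\times[0,1]$. It is homotopy equivalent to the space of functions on $A\times[0,1]$ without critical points which agree with the projection near the boundary \cite{Ce}.

\begin{Theorem}[Igusa \cite{Ig}]\label{thm:igusa}
The stabilization map $\cC(A)\to\cC(A\times[0,1])$ is $j$-connected if $\dim A\ge\max(2j+7,3j+4)$.
\end{Theorem}

In particular, all iterated stabilizations are $(d-1)$-connected when $\dim A\ge3d+4$.

\begin{Theorem}[Morlet; see \cite{BLR,GK,GKK}]\label{thm:morlet}
Let $r\ge3$.
\begin{enumerate}
\item If $A'$ is obtained from $A$ by attaching handles of index at least $r$, then $\cC(A)\to\cC(A')$ is $(r-3)$-connected.
\item If $A_0$ has a handle decomposition with indices at most $\dim A-r$, then the map from embeddings to block embeddings of $A_0$ in $\inte A$ is $(r-2)$-connected.
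\end{enumerate}
\end{Theorem}

Both statements are consequences of the $(r-3)$-connectivity of spaces of concordance embeddings in handle codimension $r$.

\subsection{Destabilization}

Call a compact connected manifold $L$ \emph{$d$-stable} if $\pi_1(L)$ is admissible, $\dim\partial L\ge3d+4$, and $\partial L\to L$ is $(d+2)$-connected. By \cite{Wa}, $L$ is then obtained from a collar on $\partial L$ by attaching handles of index at least $d+3$. The manifolds $L\times D^k$ are also $d$-stable.

The space $\cH(L)=B\cC(\partial L)$ classifies families of manifolds $L'\supset L$ for which $L'\setminus\inte L$ is an $h$-cobordism. Multiplying by discs gives maps $\cH(L)\to\cH(L\times D^k)$.

\begin{Lemma}\label{lem:stable}
If $L$ is $d$-stable, then the maps
\[\cH(L)\to\cH(L\times D^k),\qquad \bDiff(L)/\Diff(L)\to\bDiff(L\times D^k)/\Diff(L\times D^k)\]
are $d$-connected for every $k\ge1$.
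\end{Lemma}

\begin{proof}
The first map is the delooping of the composition
\[\cC(\partial L)\to\cC(\partial L\times D^k)\to\cC(\partial(L\times D^k)).\]
The left arrow is stabilization, which is $(d-1)$-connected. The right arrow is induced by attaching $L\times S^{k-1}$ along $\partial L\times S^{k-1}$. This uses handles of index at least $d+3$, so the arrow is $d$-connected by Theorem \ref{thm:morlet}(1).

Let $L_0\subset L$ be the complement of a collar. Restriction to $L_0$ gives a fibration sequence
\[\cC(\partial L)\to\Diff(L)\to\mathrm{Emb}(L_0,\inte L).\]
In the block analogue, the fiber is contractible. By Theorem \ref{thm:morlet}(2), the resulting map $\cH(L)\to\bDiff(L)/\Diff(L)$ is $(d+1)$-connected. It sends a family $L'$ to the bundle $L'$ with its canonical block trivialization, so it commutes with multiplication by $D^k$. The second claim follows from the first.
\end{proof}

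We write $D(\beta)$ for the disc bundle of a vector bundle $\beta$. We identify it up to homotopy with its base.

\begin{Proposition}\label{prop:destab}
Let $Y$ be a block bundle with $d$-stable fiber $L$ over a finite complex $T$ of dimension at most $d$. Let $\cN\to T$ be a smooth bundle with compact fibers, and $e\colon\cN\to Y$ a blockwise homotopy equivalence. Then there are a smooth bundle $\cL\to T$, a block isomorphism $\cL\cong Y$, a vector bundle $\beta$ over $\cN$, and an isomorphism of smooth bundles
\[D(\beta)\cong\cL\times D^k\]
which is blockwise homotopic to $e$.
\end{Proposition}

\begin{proof}
For large $k$, general position over successive simplices deforms $e$ to a blockwise embedding of $\cN$ into the fiberwise interior of $Y\times D^k$. Let $\beta$ be its normal bundle. The complement of a tubular neighborhood is a blockwise $h$-cobordism. The relative $s$-cobordism theorem trivializes it, one simplex at a time. Thus $Y\times D^k$ is block isomorphic to the smooth bundle $D(\beta)$.

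These data give a map from $T$ to the homotopy pullback of
\[B\bDiff(L)\longrightarrow B\bDiff(L\times D^k)\longleftarrow B\Diff(L\times D^k).\]
By Lemma \ref{lem:stable}, the map from $B\Diff(L)$ to this pullback is $d$-connected. So the map from $T$ lifts up to homotopy, which is the assertion.
\end{proof}

\begin{Proposition}\label{prop:collar}
Let $\cN\subset\inte\cA$ be a fiberwise codimension zero inclusion of smooth bundles over $S^{d-1}$, both with $d$-stable fibers. Suppose the inclusion is fiber homotopic to an isomorphism of smooth bundles $D(\beta)\cong\cA\times D^k$, for some vector bundle $\beta$ over $\cN$. Then $\cA\setminus\inte\cN$ is a fiberwise collar on $\partial\cN$.
\end{Proposition}

\begin{proof}
The inclusion is a homotopy equivalence on fibers. By van Kampen's theorem, excision and duality, its complement is a bundle of $h$-cobordisms. It is classified by a section of the bundle with fibers $\cH(\cN_v)$. By Lemma \ref{lem:stable}, it suffices to prove that this section becomes trivial after multiplying by a disc.

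We may increase $k$. There are two fiberwise embeddings of $\cN$ in the interior of $\cA\times D^k$: the given inclusion, and the zero section of $D(\beta)$ pushed slightly inwards. They are fiber homotopic, hence fiberwise isotopic for large $k$. So their tubular neighborhoods have isomorphic complements. For the first embedding, the complement is the stabilized bundle of $h$-cobordisms. For the second, it is a collar.
\end{proof}

\section{Topology of the quotient}\label{sec:quotient}

\subsection{General statement}

In this section we assume the hypotheses of Theorem \ref{thmA}.

\begin{Theorem}\label{thm:main}
The map $M\to N$ classifying the covering $\Omega\to M$ is homotopic to a smooth fiber bundle projection. Its fiber is the boundary of a compact manifold $L$ of dimension $n-d+1$ which is homotopy equivalent to $K$. If $\chi(N)=0$, then $M$ is the fiberwise boundary of a smooth $L$-bundle over $N$.
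\end{Theorem}

Lifting the projection to $\Omega$ gives Theorem \ref{thmA}.

\subsection{A block bundle at infinity}

Rescale the metric so that the injectivity radius of $N$ exceeds $2$. By Lemma \ref{lem:tame} and Theorem \ref{thm:FLS}, we can choose the classifying map to be an approximate fibration $f_0\colon M\to N$.

For $f$ homotopic to $f_0$, extend its equivariant lift $\tilde f$ to $X$ by Lemma \ref{lem:extend}. Define
\[Y(f)=\{[x,z]\in E\mid \operatorname{dist}(x,\tilde f(z))\ge1\}.\]
Let $p_f\colon Y(f)\to S$ send $[x,z]$ to the unit vector at $x$ pointing to $\tilde f(z)$. On $\cK\subset Y(f)$, this is the bundle projection.

The exponential map identifies $E\setminus\cK$ with the vector bundle $f^*TN$ over $M$, and $Y(f)$ is the complement in $E$ of its open unit disc bundle. Thus $Y(f)$ is a compact topological manifold, smooth if $f$ is smooth, and
\begin{equation}\label{eq:boundary}
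\partial Y(f)=\{(v,z)\in S\times M\mid\exp(v)=f(z)\}=\exp^*M .
\end{equation}

\begin{Lemma}\label{lem:approx}
The map $p_{f_0}$ is an approximate fibration, and $\cK\to Y(f_0)$ is a homotopy equivalence.
\end{Lemma}

\begin{proof}
Recording the direction and the distance gives a map $r\colon Y(f_0)\to S\times[1,\infty]$, with $r^{-1}(S\times\{\infty\})=\cK$. Over $S\times[1,\infty)$, it is the pullback of $f_0$ along the fiber bundle $(v,t)\mapsto\exp(tv)$. So it is an approximate fibration there.

Let $U\subset S$ be open and put $V=p_{f_0}^{-1}(U)$. For continuous $t\colon U\to[1,\infty)$, set
\[V_t=r^{-1}\{(v,s)\mid v\in U,\ s>t(v)\}.\]
The $V_t$ form a basis of neighborhoods of $\cK|_U$ in $V$. The inclusion $V_t\setminus\cK\to V\setminus\cK$ is a weak equivalence, by the criterion for approximate fibrations. Since $V$ is the union of the open sets $V_t$ and $V\setminus\cK$, the inclusion $V_t\to V$ is a weak equivalence too.

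The set $\cK|_U$ is an ANR. So some $V_t$ retracts onto it, and some $V_t$ deforms into it within $V$. Hence $\cK|_U\to V$ is a weak equivalence. As $\cK\to S$ is a fibration, the criterion applies to $p_{f_0}$.
\end{proof}

Fix $x_0\in N$ and a lift of it, so that $E_{x_0}=X$. Let $D_0\subset T_{x_0}N$ be the closed unit disc, $S_0=\partial D_0\cong S^{d-1}$, and $B_0=\exp(D_0)$.

\begin{Proposition}\label{prop:block}
For every $\epsilon>0$ there are block bundles $f\colon M\to N$ and $p\colon Y=Y(f)\to S$, for triangulations of mesh less than $\epsilon$, such that:
\begin{enumerate}
\item $f$ is $\epsilon$-homotopic to $f_0$, and $p$ is $\epsilon$-homotopic to $p_f$;
\item \eqref{eq:boundary} is an identification of block bundles over $S$;
\item $B_0$ and $S_0$ are subcomplexes, and $Y_0=p^{-1}(S_0)$ equals $X\setminus\inte C$, where $C\subset\Omega$ is the lift of $f^{-1}(B_0)$.
\end{enumerate}
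The fiber $L$ of $p$ is $d$-stable and homotopy equivalent to $K$. Its boundary $F$ is the fiber of $f$.
\end{Proposition}

\begin{proof}
We apply Theorem \ref{thm:quinn} three times. The constants are chosen in reverse order, so that the error of each application is small enough for the next. The fundamental groups of all the homotopy fibers are $\pi_1(X)$, by Lemmas \ref{lem:tame}, \ref{lem:nbhd} and \ref{lem:approx}.

Choose very fine triangulations of $S$ and $N$ for which the bundle projection $\exp\colon S\to N$ is simplicial, and $S_0$ and $B_0$ are subcomplexes. First approximate $f_0$ by a block bundle $f$. Then $p_f$ is a block bundle on $\partial Y$, by \eqref{eq:boundary}.

Parallel transport identifies the disc bundles of $f^*TN$ and $f_0^*TN$. This gives a small homeomorphism $Y(f)\to Y(f_0)$, equal to the identity near $\cK$, under which $p_f$ is close to $p_{f_0}$. Therefore $p_f$ is a $\delta$-fibration, with $\delta$ as small as we wish, and its associated fibration is $\cK\to S$.

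Next consider $Y_0=p_f^{-1}(S_0)=X\setminus\inte C$. If $[x,z]\in Y$ and $x$ is close to $x_0$, then $\tilde f(z)$ is outside the lift of $B_0$ or close to its boundary. Since $f$ is a block bundle of small mesh, such points $z$ can be pushed out of $\inte C$ along paths with small image in $N$. So the part of $Y$ over a small neighborhood of $S_0$ deforms into $Y_0$, fixing $Y_0$, with small tracks over $S$. It follows that $Y_0\to S_0$ is a $\delta'$-fibration for small $\delta'$, with the same homotopy fiber as $p_f$. Approximate it by a block bundle, relative to $\partial Y_0$.

As $f$ is transverse to $\partial B_0$, the submanifold $Y_0$ has a product neighborhood in $Y$. Use it to extend this homotopy to $Y$, relative to $\partial Y$. Finally, apply Theorem \ref{thm:quinn} to $Y\to S$ with $B'=S_0$. This proves (1)--(3).

Over a vertex of $S_0$ we have inclusions $F\subset L\subset X$, where $F\simeq\Omega$ and $L\simeq K$. The map $F\to X$ is $(c-d)$-connected, and $L\to X$ is $(c-1)$-connected. Since $d\ge2$, the map $F\to L$ is $(c-d)$-connected. Now $c-d\ge d+2$ and $\dim F=n-d\ge3d+4$, so $L$ is $d$-stable.
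\end{proof}

\subsection{A smooth bundle over the $d$-skeleton}

Fix a small $\epsilon$. Choose $\cN$ as in Lemma \ref{lem:nbhd}, so that each $\cN_v$ lies in $\inte Y$ and $p(\cN_v)$ is within $2\epsilon$ of $v$. By Lemmas \ref{lem:nbhd} and \ref{lem:approx}, the inclusions $\cN_v\subset Y$ define a homotopy equivalence $\cN\to Y$. Deform it to a blockwise homotopy equivalence $e$ by a homotopy with small tracks over $S$. We do this first over $S_0$, inside $Y_0$.

Let $T$ be the $d$-skeleton of $S$; it contains $S_0$. Proposition \ref{prop:destab} gives a smooth bundle $\cL\to T$, a block isomorphism $\cL\cong Y|_T$, and an isomorphism of smooth bundles
\begin{equation}\label{eq:simple}
D(\beta)\cong\cL\times D^k
\end{equation}
which is blockwise homotopic to $e$. Over $S_0$, we obtain a smooth bundle projection
\[\pi\colon Y_0\to S^{d-1}\]
with the same blocks as $p$. In particular, $\pi(\cN_v)$ is close to $v$ for every $v\in S_0$.

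\subsection{The last cell}

\begin{Proposition}\label{prop:last}
The smooth bundle $\pi\colon\partial C=\partial Y_0\to S^{d-1}$ extends to a smooth bundle $C\to D^d$.
\end{Proposition}

\begin{proof}
Choose a fiberwise collar of $\partial Y_0$ disjoint from all $\cN_v$, $v\in S^{d-1}$. Let $\lambda\colon Y_0\to[1,5]$ be a smooth function of the collar coordinate, equal to $1$ on $\partial Y_0$ and to $5$ outside the collar, with positive derivative where $\lambda<5$. Extend $\lambda\pi$ to a smooth map $\Pi\colon X\to\R^d$ with $|\Pi|\le1$ on $C$. Put
\[\phi_v=\langle\Pi,v\rangle,\qquad \cA_v=\{\phi_v\ge4\},\qquad R_v=\{|\phi_v|\le4\}.\]
The map $\Pi$ is a submersion with fiber $F$ where $1<|\Pi|<5$. The function $\phi_v$ has no critical points on $R_v\setminus C$. For $\epsilon$ small enough, $\cN_v\subset\inte\cA_v$.

\emph{Step 1: the complement of $\cN_v$ in $\cA_v$ is a collar, smoothly in $v$.}
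Choose a connection on $\pi$ preserving $\lambda$. Transport along the geodesics of $S^{d-1}$ issuing from $v$ identifies $\cA_v$ with $\pi^{-1}(v)\times D(T_vS^{d-1})$, with rounded corners. So \eqref{eq:simple} gives an isomorphism of smooth bundles
\[D(\beta\oplus TS^{d-1})\cong\cA\times D^k .\]
All the homotopies relating \eqref{eq:simple} to the inclusions $\cN_v\subset Y_0$ have small tracks over $S^{d-1}$. They therefore take place in the preimage of the hemisphere centered at $v$, which deformation retracts to $\cA_v$. Thus the isomorphism is fiber homotopic to the inclusion $\cN\subset\cA$, and Proposition \ref{prop:collar} applies.

\emph{Step 2: an odd family of functions on $R_v$.}
By Step 1, there is a smooth family of diffeomorphisms $\theta_v$ of $X$, supported in $\{\phi_v>3\}$, with $\theta_v(\cA_v)=\cN_v$. The supports of $\theta_v$ and $\theta_{-v}$ are disjoint, so they commute. Hence
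\[4\,\tau_v\circ\theta_v\circ\theta_{-v}\]
is an odd family of functions on $R_v$ without critical points, equal to $\phi_v$ on $\partial R_v$. By uniqueness of collars, we can modify it to agree with $\phi_v$ near $\partial R_v$.

Let $\cR_v$ be the space of functions on $R_v$ without critical points which agree with $\phi_v$ near $\partial R_v$. Identifying $h\in\cR_v$ with $-h\in\cR_{-v}$, we regard these spaces as the fibers of a bundle over $\R\mathbb P^{d-1}$. It is locally trivial, because the connection lifts infinitesimal rotations of $\R^d$ to vector fields outside $C$. We have just constructed a section.

\emph{Step 3: reducing the support.}
Consider the cylinder
\[C_v=\{|\phi_v|\le2,\ |\Pi-\phi_vv|\le2\}=C_{-v}.\]
It contains $C$ and lies in $\{|\Pi|<3\}$. Let $\cR'_v\subset\cR_v$ consist of the functions that agree with $\phi_v$ outside a compact subset of $\inte C_v$. These spaces form a subbundle.

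Since $f$ is a block bundle, $F\to C$ is a homotopy equivalence. So $C_v$ is an $h$-cobordism on $F\times D^{d-1}$, with a product structure on its side. By the $s$-cobordism theorem, $\cR'_v$ contains a function $h$. Put $W=h^{-1}(0)$. The flow of a gradient-like field for $h$, tangent to the side of $C_v$, identifies the inclusion $\cR'_v\to\cR_v$ up to homotopy with
\[\cC(F\times D^{d-1})\to\cC(W).\]
Outside $C_v$, the manifold $W$ is the restriction of $\pi$ to the equator $v^\perp$, with a collar removed. Thus $W$ is obtained from $F\times D^{d-1}$ by attaching $L\times S^{d-2}$. This uses handles of index at least $d+3$, so the inclusion is $d$-connected by Theorem \ref{thm:morlet}(1). Consequently the section of Step 2 deforms into the subbundle $\cR'$.

\emph{Step 4: linearization.}
Let $Z$ be obtained from $\{|\Pi|\le3\}$ by attaching an infinite collar, and extend $\Pi$ radially. Step 3 provides a family $(h_v)$ as in Lemma \ref{lemC}. So $\Pi$ agrees outside a compact set with a submersion $Z\to\R^d$. Over a large ball, this is a smooth bundle whose total space is $C$ with a collar attached, and whose restriction to the boundary is $\pi$.
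\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be the unit disc bundle of $TN$, and consider the block bundle $\exp^*M$ over $D$. Its restriction to the zero section is $f$. Its restriction to $S$ is $\partial Y$, and its restriction to $D_0$ is $C$.

Over $T$, it is isomorphic to the smooth bundle $\partial\cL$. Proposition \ref{prop:last} extends this smooth bundle over $D_0$, with total space $C$. A block bundle over a disc is determined, relative to the boundary, by its total space: one may amalgamate the interior into a single block. Hence $\exp^*M$ is isomorphic to a smooth bundle over $T\cup D_0$.

Give $N$ a cell structure with $x_0$ as its only vertex. Then $D$ is obtained from $S\cup D_0$ by attaching cells of dimension at least $d+1$. By cellular approximation, the zero section is homotopic to a map $s\colon N\to T\cup D_0$. Pulling back by $s$ shows that the block bundle $f$ is isomorphic to a smooth bundle with fiber $F=\partial L$. So $f$ is homotopic to a smooth bundle projection on $M$.

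If $\chi(N)=0$, a unit vector field lets us choose $s$ with values in $T$. Then $M$ is the fiberwise boundary of $s^*\cL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The flag variety is simply connected, and $n=m(m-1)$. For each $j$, the condition $\ell\subset F_j\subset V$ has complex codimension $(m-j)+(j-1)$. Thus $c=2m-2$. Both inequalities of Theorem \ref{thmA} hold when $m\ge d+2$.

The diffeomorphism type of $\Omega$ is invariant under Anosov deformations \cite{GW}. By Lemma \ref{lem:hausdorff}, it therefore suffices to check that $\dim_H\Lambda<2m-4$ before deforming. Adding trivial summands preserves the projective Anosov property and does not change $\dim_H\Lambda$.

In case (1), $\Lambda$ lies in a manifold of real dimension $4m_0-6<2m-4$. Moreover $S^{d-1}$ embeds in $\C\mathbb P^{m_0-1}$, so $m\ge2m_0+1\ge d+2$. In case (2), $\Lambda$ is the graph of the Gauss map of a convex hypersurface. In case (3), it is a Lipschitz graph over $S^{d-1}$ \cite{BK,SST}. In both cases it is a Lipschitz submanifold of dimension $d-1<2m-4$.
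\end{proof}

\part{Functions without critical points}

\section{Linearizing odd families}\label{sec:linear}

We now prove Lemma \ref{lemC}, by making the family linear in one coordinate at a time.

Call a function \emph{regular} if it has no critical points. If $g$ has compact critical set, let $\cR(g)$ be the space of regular functions which agree with $g$ outside a compact set. We use the same notation for a family of functions with parameter in $\R^k$. In that case each member must be regular, and compactness refers to the variables and parameters together. Continuous families are smoothed whenever necessary.

A \emph{cutoff} is a compactly supported function $\kappa\colon\R^k\to[0,1]$, with $|\nabla\kappa|\le1$, equal to $1$ on a ball centered at $0$. The radius of this ball is always taken large compared with the other data.

\subsection{The inductive step}

Let $F$ be a closed manifold of dimension at least $3d+4$. Let $A=F\times\R^j$ with $j\ge1$, and let $g_*$ be the first coordinate of $\R^j$. Then $\cR(g_*)\simeq\cC(F\times D^{j-1})$.

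On $A\times\R^k$, the function $g_*(a)-\frac12|u|^2$ is carried to a coordinate function by a shear. The weak homotopy type of $\cR(g_*-\frac12|u|^2)$ does not change if we allow perturbations which are $C^1$-bounded and compactly supported in $a$ only. Indeed, multiplying them by a cutoff $\kappa(u)$ creates no critical points, since the $u$-derivative is nonzero for large $|u|$. With this convention,
\[\Sigma\colon\cR(g_*)\to\cR\bigl(g_*-\tfrac12|u|^2\bigr),\qquad g\mapsto g-\tfrac12|u|^2,\]
is the $k$-fold stabilization map in the language of functions \cite{Ig}. It replaces each superlevel set by its product with a disc, with rounded corners. By Theorem \ref{thm:igusa}, it is $(d-1)$-connected.

\begin{Lemma}\label{lem:step}
Let $1\le k\le d-1$, and let $g=(g_t)_{t\in\R^k}$ be a family of functions on $A$, equal to $g_*$ outside a fixed compact subset of $A$. Suppose that, for large $|t|$, $g_t$ is regular and depends only on $t/|t|$. Consider the family of functions of $(a,t)$, with parameter $w\in\R^k$,
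\[\Phi_w(a,t)=g_t(a)+\langle w,t\rangle .\]
Then every component of $\cR(\Phi)$ contains a family $\Phi+\kappa(w)(g'-g)$ with $g'\in\cR(g)$.
\end{Lemma}

\begin{proof}
For $s\in[0,\pi/2]$ and $u,w\in\R^k$, put
\[t=w\cos s+u\sin s,\qquad y=w\sin s-u\cos s ,\]
so that $|t|^2+|y|^2=|u|^2+|w|^2$. Consider the functions of $(a,u)$, with parameter $w$,
\[\Phi^s=g_t(a)+\langle w,u\rangle\sin s-\tfrac12|u|^2\cos s .\]
Then $\Phi^{\pi/2}=\Phi$ and $\Phi^0=g_w(a)-\frac12|u|^2$. We have
\[\partial_a\Phi^s=\partial_ag_t,\qquad \partial_u\Phi^s=y+\sin s\,\partial_tg .\]
The derivative $\partial_tg$ is bounded. So at a critical point, $(a,t)$ lies in a fixed compact set and $y$ is bounded. The critical points of all the $\Phi^s$ thus form a compact set.

We first identify the spaces $\cR(\Phi^s)$ by Moser's method. We need a complete vector field $\zeta_s$, tangent to the $(a,u)$-directions, such that
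\[\partial_s\Phi^s+d\Phi^s(\zeta_s)=0\]
outside a compact set. Note that $|\partial_s\Phi^s|=O(1+|u|^2+|w|^2)$.
\begin{itemize}
\item Where $(a,t)$ is outside a compact set, choose a bounded vector field $\eta_t$ on $A$ with $dg_t(\eta_t)=1$, and take $\zeta_s=-(\partial_s\Phi^s)\,\eta_t$.
\item Where $(a,t)$ is in a slightly larger compact set and $|y|$ is large, take $\zeta_s=-(\partial_s\Phi^s)\,\nabla_u\Phi^s/|\nabla_u\Phi^s|^2$. Its norm is $O(1+|y|)$.
\end{itemize}
Patch these with a partition of unity. The $u$-component of $\zeta_s$ grows at most linearly in $(u,w)$, and its $a$-component is bounded when $(u,w)$ is bounded. So its flow $\Theta_s$ exists for all $s$. The points whose trajectories meet the exceptional compact set form a compact set, and elsewhere $\Phi^s\circ\Theta_s=\Phi^0$. Composition with $\Theta_s$ therefore identifies $\cR(\Phi^s)$ with $\cR(\Phi^0)$.

For $g'\in\cR(g)$, define
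\[\Psi_s(g')=\Phi^s+\kappa(y)\,(g'_t-g_t)(a).\]
This is a compactly supported perturbation of $\Phi^s$. Where $y$ lies in the ball on which $\kappa=1$, its $a$-derivative is $\partial_ag'_t\ne0$. Elsewhere its $u$-derivative is $y+O(1)\neq0$. So $\Psi_s(g')\circ\Theta_s$ is a path in $\cR(\Phi^0)$. Since $\Psi_{\pi/2}(g')=\Phi+\kappa(w)(g'-g)$, it remains to show that every component of $\cR(\Phi^0)$ contains some $\Psi_0(g')$.

An element of $\cR(\Phi^0)$ gives a map from a large ball of parameters $w$ to $\cR(g_*-\frac12|u|^2)$, with boundary values $\Sigma(g_w)$. Since $\Sigma$ is $k$-connected, this map is homotopic relative to the boundary to $w\mapsto\Sigma(g'_w)$, for some $g'\in\cR(g)$. Multiply the difference between this homotopy and $\Phi^0$ by a cutoff $\kappa(-u)$. We obtain a path in $\cR(\Phi^0)$ from the given element to $\Psi_0(g')$.
\end{proof}

\subsection{Proof of Lemma \ref{lemC}}

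The spaces $\cR(\langle\Pi,v\rangle)$, with $h$ identified with $-h$ over the antipodal point, form a bundle over $\R\mathbb P^{d-1}$. It is locally trivial because infinitesimal rotations of $\R^d$ lift, outside a compact set, to complete vector fields on $Z$. The family $(h_v)$ is a section. Any deformation of it over a projective subspace extends to a deformation over $\R\mathbb P^{d-1}$.

We prove by induction on $k$ that, after changing $\Pi$ on a compact set and deforming the section,
\begin{equation}\label{eq:induction}
h_v=\langle\Pi,v\rangle\quad\text{for all }v\in S^{k-1}=S^{d-1}\cap\R^k .
\end{equation}
Condition \eqref{eq:induction} implies that $(\Pi_1,\dots,\Pi_k)$ is a submersion, so the case $k=d$ proves the lemma. For $k=1$, replace $\Pi_1$ by $h_{e_1}$.

Assume \eqref{eq:induction} for some $k<d$. Choose a connection for the submersion $t=(\Pi_1,\dots,\Pi_k)$ which preserves $(\Pi_{k+1},\dots,\Pi_d)$ outside a compact set. It is complete because $\Pi$ is proper. Radial transport gives $Z\cong A\times\R^k$. Over a distant value of $t$, the remaining coordinates form a proper submersion to $\R^{d-k}$. This identifies $A$ with $F\times\R^{d-k}$, where $F$ is closed of dimension at least $3d+4$. In these coordinates, $g=\Pi_{k+1}$ satisfies the hypotheses of Lemma \ref{lem:step}.

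Regularity is an open condition. So a linear interpolation lets us assume that $h_v=\langle\Pi,v\rangle$ for all $v$ near $S^{k-1}$. Parametrize the upper hemisphere of $S^k$ by
\[v(w)=\frac{(w,1)}{\sqrt{1+|w|^2}},\qquad w\in\R^k .\]
Then the family $\sqrt{1+|w|^2}\,h_{v(w)}$ belongs to $\cR(\Phi)$. By Lemma \ref{lem:step}, we can deform it to $\Phi+\kappa(w)(g'-g)$ for some $g'\in\cR(g)$.

Now deform $\kappa$ linearly to the constant $1$. This changes the functions only for large $|w|$, where their $t$-derivative is nonzero, so they remain regular. We arrive at $g'+\langle w,t\rangle$. After division by $\sqrt{1+|w|^2}$, the whole deformation extends continuously to the equator, where it is constant. Extend it to $S^k$ by oddness, and then to $S^{d-1}$. Replacing $\Pi_{k+1}$ by $g'$ gives \eqref{eq:induction} for $k+1$. \qed

\end{document}
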